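\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gal{Gal}

\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bC{{\mathbf{C}}}
\def\bP{{\mathbf{P}}} \def\bA{{\mathbf{A}}} \def\bG{{\mathbf{G}}}
\def\bH{{\mathbf{H}}}
\def\cO{{\mathcal{O}}} \def\cP{{\mathcal{P}}} \def\cM{{\mathcal{M}}}
\def\cX{{\mathcal{X}}} \def\cY{{\mathcal{Y}}} \def\cZ{{\mathcal{Z}}}
\def\rH{{\rm H}} \def\nr{{\rm nr}} \def\loc{{\rm loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Irrational moduli spaces of genus one curves]
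{Characteristic classes and irrational moduli spaces of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of genus one curves with eight unordered points and a full level $4$ structure is unirational but not stably rational. The same holds for a component of the variety of genus one plane octics with fourfold contact along three given lines. The obstruction is a characteristic class of degree two. We determine the unramified Brauer group for any number $n\geq 3$ of points and any torsion level structure, and we show that Taelman's characteristic class of degree three can be non-zero over a field.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Genus one curves with unordered points}
Let $M$, $N$ and $n$ be positive integers with $M\mid N$ and $n\geq 3$. We write $X_n(M,N)$ for the coarse moduli space over $\bC$ of genus one curves with $n$ distinct unordered points and an embedding of $\bZ/N\times \bZ/M$ in the Jacobian, with fixed Weil pairing. Precise definitions are in \S\ref{sec:moduli}. This is an irreducible variety of dimension $n$, and $X_n(1,1)=M_{1,n}/S_n$.

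Passing to the Jacobian maps $X_n(M,N)$ to a modular curve, and the fibers are birational to finite quotients of $\bP^{n-1}$. The variety $X_n(M,N)$ is unirational exactly when this modular curve has genus zero. Our main result is that it need not then be rational.

\begin{theorem}\label{thm:main}
The varieties $X_n(4,4)$ with $8\mid n$ and $X_n(2,6)$ with $4\mid n$ are unirational, but not stably rational. They are not even retract rational.
\end{theorem}

The obstruction is that of Artin and Mumford \cite{AM}: a smooth projective model has torsion in $\rH^3(-,\bZ)$, or equivalently, the unramified Brauer group $\Br_\nr$ is non-zero. We compute this group in all cases. Call $(M,N)$ \emph{balanced of exponent $k$} if $N>2$, and $M$ and $N$ have the same $2$-adic valuation $k\geq 1$.

\begin{theorem}\label{thm:brauer}
If $(M,N)$ is balanced of exponent $k$ and $2^{k+1}\mid n$, then
\[
\Br_\nr X_n(M,N)\cong \bZ/2.
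\]
In all other cases $\Br_\nr X_n(M,N)=0$.
\end{theorem}

\begin{remark}
The familiar moduli spaces of curves of low genus behave differently. The spaces $M_{0,n}/S_n$ are rational, by Katsylo and Bogomolov \cite{BK}. The space $M_{1,n}$ is rational for $n\leq 10$ \cite{Belorousski} and is not uniruled for $n\geq 11$ \cite{BF}, and $M_g$ is stably rational for $g\leq 10$ \cite{Mg10}. Florence and Reichstein \cite{FR} found twisted forms of $\overline M_{0,n}$ that are unirational and not stably rational, but these become rational over the algebraic closure (see \cite{FHR} for forms in positive genus). We know of no earlier example over $\bC$ of a moduli space of pointed curves, with or without level structure, that is unirational and not stably rational.
\end{remark}

\begin{remark}
We do not decide whether $M_{1,n}/S_n$ itself is stably rational for all $n$. By Theorem \ref{thm:brauer}, the Brauer group gives no obstruction in that case.
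\end{remark}

\subsection{Curves in projective space}
Theorem \ref{thm:main} carries over to the Hurwitz spaces ($r=1$), Severi varieties ($r=2$) and Hilbert schemes ($r\geq 3$) of genus one curves in $\bP^r$ with level structure. It also rules out generic equations. Without level structure, such equations exist in degrees $2$, $3$, $4$ and $5$, in the form of binary quartics, ternary cubics, pairs of quadrics and Pfaffians \cite{Fisher}.

\begin{corollary}\label{cor:projective}
Let $(M,N)$ and $n$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item For every $r\geq 1$, the moduli space of maps of degree $n$ to $\bP^r$ from genus one curves with a level $(M,N)$ structure is unirational and not stably rational.
\item Consider triples consisting of a genus one curve, a line bundle of degree $n$ and a level $(M,N)$ structure. No family of such triples over an open subset of an affine space specializes to every triple over every field containing $\bC$.
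\end{enumerate}
\end{corollary}

There are also examples whose definition involves no level structure. Let $L_1,L_2,L_3$ be the coordinate lines in $\bP^2$. Consider the integral plane curves of degree $4n$ and geometric genus one on whose normalization each $L_i$ cuts out $4D_i$, with $D_1,D_2,D_3$ reduced and pairwise disjoint. Let $V_n$ be the closure of this locus in the space of all plane curves of degree $4n$. It is a Severi variety with tangency conditions.

\begin{theorem}\label{thm:plane}
For every even $n\geq 2$ the variety $V_n$ has an irreducible component, of dimension $3n$, which is unirational but not stably rational.
\end{theorem}

For $n=2$ the curves are octics meeting each of the three lines in two hyperflexes. The quotient of the component by the diagonal torus is then a unirational fourfold that is not stably rational.

\subsection{Characteristic classes}
In \cite{Taelman}, Taelman studies characteristic classes of families of genus one curves. He shows that the classes with rational coefficients vanish in positive degree over smooth bases, and turns to torsion classes for useful invariants. He attaches to an elliptic curve $E$ a canonical $E[2]$-torsor built from $E[4]$, and uses it to define a class $c(C/S)\in \rH^3(S,\bZ/2)$.

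If $E[2^k]$ is constant, there is a similar $E[2]$-torsor $\tau$ built from $E[2^{k+1}]$; for $k=1$ it is Taelman's. Let $C\to S$ be a genus one curve with Jacobian $E$, and let $\lambda$ be a divisor class of even degree on $C$. The square roots of $\lambda$ form a second $E[2]$-torsor $\zeta$, and we put
\[
b(C,\lambda):=\tau\cup\zeta\in \rH^2(S,\bZ/2).
\]
In section \ref{sec:class} we show that when $\zeta$ lifts to $E[2^{k+1}]$, this class can be written as a quaternion algebra in three ways. If $E$ comes from a curve, it follows that the class has no residues. We then show that it is non-zero on the elliptic modular surface, which for both levels of Theorem \ref{thm:main} is a K3 surface. This yields Theorems \ref{thm:main} and \ref{thm:plane}, see section \ref{sec:irrational}. In section \ref{sec:brauer} we prove that there are no other unramified classes.

\begin{remark}
The use of several presentations of one symbol to show that it is unramified goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. The link between unramified classes and cohomology classes that vanish on small subgroups is due to Colliot-Th\'el\`ene and Sansuc \cite{CTSansuc} for tori, and to Bogomolov \cite{Bogomolov} for linear quotients. That $E[4]$ can carry non-trivial cocycles which are trivial on every cyclic subgroup was discovered by Dvornicich and Zannier \cite{DZ1,DZ2}, in their work on local-global divisibility.
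\end{remark}

Taelman proves that $c(C/K)$ vanishes when $K$ is $\mathbf{R}$ or a number field. In section \ref{sec:c} our description of $\tau$ leads to a formula for $c$, from which we obtain the following.

\begin{theorem}\label{thm:c}
There is a genus one curve $C$ over the field $K$ of rational functions in three variables over $\bC$ such that $c(C/K)\neq 0$ in $\rH^3(K,\bZ/2)$.
\end{theorem}

\section{Polarized curves and their moduli}\label{sec:moduli}

All fields, schemes and stacks are over $\bC$. Cohomology is \'etale, and we identify $\mu_m$ with $\bZ/m$. The Weil pairing is written additively, as $\langle -,-\rangle$. For a field $K$ we write $(f)\in \rH^1(K,\bZ/2)$ for the class of $f\in K^\times$, and we identify $\rH^2(K,\bZ/2)$ with the $2$-torsion of $\Br K$.

\subsection{Polarized curves}
We use the conventions of \cite[\S 2]{Taelman}. In particular, a genus one curve $C\to S$ is a torsor under its Jacobian $E=\Pic^0_{C/S}$.

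\begin{definition}
A \emph{polarized curve of degree $n$} over $S$ is a pair $(C,\lambda)$ of a genus one curve $C\to S$ and a section $\lambda$ of $\Pic^n_{C/S}$.
\end{definition}

Such a pair determines the $E[n]$-torsor
\[
\xi=\{x\in C \mid n[x]=\lambda\},
\]
and is in turn the twist of $(E,n[0])$ by $\xi$. Thus polarized curves of degree $n$ are the same as pairs of an elliptic curve $E$ and an $E[n]$-torsor. If $n$ is even we also have the $E[2]$-torsor
\[
\zeta=\{\mu\in \Pic^{n/2}_{C/S}\mid 2\mu=\lambda\}.
\]
It is the push-forward of $\xi$ along $n/2\colon E[n]\to E[2]$.

\begin{example}\label{ex:tautological}
For an elliptic curve $E$ over $S$ and $x\in E(S)$, put $\lambda_x=(n-1)[0]+[x]$. If $n$ is even, the torsor $\zeta$ of $(E,\lambda_x)$ is the Kummer torsor $\kappa(x)=\{y\in E\mid 2y=x\}$.
\end{example}

\subsection{The moduli stacks}
A \emph{level $(M,N)$ structure} on an elliptic curve $E$ is a pair of points $(P,Q)$ that defines an embedding $\bZ/N\times\bZ/M\to E$, such that the Weil pairing on $E[M]$ takes $(\frac{N}{M}P,Q)$ to $1\in \bZ/M$. A level structure on a genus one curve is one on its Jacobian. The stack $\cY$ of elliptic curves with level $(M,N)$ structure has analytification $[\bH/\Gamma]$, where $\bH$ is the upper half plane and
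\begin{equation}\label{eq:Gamma}
\Gamma=\{g\in \SL_2\bZ \mid g_{11}\equiv g_{22}\equiv 1,\ g_{21}\equiv 0 \bmod N,\ \ g_{12}\equiv 0 \bmod M\}.
\end{equation}
If $N\geq 4$, and in particular if $(M,N)$ is balanced, then $\cY$ is a smooth curve. It is rational for $(M,N)=(4,4)$ and $(2,6)$.

Let $\cP$ be the stack of polarized curves of degree $n$ with level $(M,N)$ structure. With $\Lambda=(\frac1n\bZ/\bZ)^2$, its analytification is $[\bH/(\Lambda\rtimes\Gamma)]$. Let $\cX$ be the stack of genus one curves with level structure and an effective divisor $D$ of degree $n$. Taking the class of $D$ and then the Jacobian gives maps
\[
\cX\longrightarrow \cP\longrightarrow \cY.
\]
The first is a Severi--Brauer scheme, and the fiber of the composite over $E$ is the quotient stack of the linear system $|n[0]|\cong\bP^{n-1}$ by $E[n]$. By definition $X_n(M,N)$ is the coarse space of the open substack of $\cX$ on which $D$ is reduced.

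\begin{lemma}\label{lem:basic}
Let $n\geq 3$. Then $\cX$ is smooth and irreducible of dimension $n$, and its generic stabilizer is trivial. The variety $X_n(M,N)$ is unirational if and only if the coarse space $Y$ of $\cY$ is rational.
\end{lemma}

\begin{proof}
The first assertion follows from the description of the fibers over $\cY$. An automorphism of a general genus one curve has the form $x\mapsto \pm x+x_0$. If it is non-trivial and permutes $n\geq 3$ points, then the differences of these points satisfy a non-trivial linear relation with integer coefficients, so the points are not very general.

There is an elliptic curve with level structure over $\bC(Y)$ inducing the generic point of $Y$ (if $N\leq 2$, by Tsen's theorem). Its linear system $|n[0]|$ gives a dominant rational map from $Y\times\bP^{n-1}$ to $X_n(M,N)$, which in turn dominates $Y$.
\end{proof}

\subsection{Unramified classes}\label{subsec:unramified}
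For a finitely generated field $K$ over $\bC$, the group $\Br_\nr K$ consists of the classes in $\Br K$ whose residue vanishes at every discrete valuation trivial on $\bC$. For an irreducible variety $U$ we put $\Br_\nr U=\Br_\nr\bC(U)$. We need the following standard facts, for which see \cite{CT95,CTSkorobogatov}.
\begin{enumerate}
\item $\Br_\nr K$ is the Brauer group of any smooth projective model of $K$.
\item $\Br_\nr K$ is unchanged by purely transcendental extensions. It vanishes if $K$ is retract rational, and in particular if $K$ is stably rational.
\item If $U$ is smooth then $\Br_\nr U\subset \Br U\subset \Br \bC(U)$. Pull-back along any morphism of smooth irreducible varieties preserves $\Br_\nr$.
\end{enumerate}

In section \ref{sec:brauer} we use these notions for connected stacks of the form $[Z/G]$, with $Z$ smooth and quasi-projective and $G$ finite. The stacks $\cY$, $\cP$ and $\cX$ are of this form, as one sees by adding a full level structure. As in \cite{EG}, replace $[Z/G]$ by the variety $U=(Z\times W)/G$, where $W$ is the free locus in a representation of $G$ and has complement of large codimension. The map $U\to[Z/G]$ is open in a vector bundle, and induces isomorphisms on $\Pic$, on $\Br$, and on cohomology with finite coefficients in low degrees. We put $\Br_\nr[Z/G]=\Br_\nr U$. By (2) and (3) this subgroup of $\Br [Z/G]$ is independent of the choices and is preserved by pull-back. If the generic stabilizer is trivial, it equals $\Br_\nr(Z/G)$.

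\section{A characteristic class of degree two}\label{sec:class}

\subsection{Three quadratic characters}\label{subsec:characters}
Let $k\geq 1$. Let $E$ be an elliptic curve over a connected scheme $S$, and assume that $E[2^k]$ is constant. Put $V=E[2]$, and let $v_1,v_2,v_3$ be its non-zero elements.

For $g\in\pi_1(S)$ and a geometric point $y$ of $E[2^{k+1}]$, the difference $gy-y$ lies in $V$ and depends only on $2^ky\in V$. Hence there is an endomorphism $A(g)$ of $V$ with
\begin{equation}\label{eq:A}
gy-y=A(g)(2^ky).
\end{equation}
The map $g\mapsto A(g)$ is additive. Since $g$ preserves the Weil pairing on $E[2^{k+1}]$, the trace of $A(g)$ is zero. The three nilpotent maps $\nu_i\colon x\mapsto \langle x,v_i\rangle v_i$ form a basis of the space of endomorphisms of trace zero. We can therefore write
\[
A=\chi_1\nu_1+\chi_2\nu_2+\chi_3\nu_3,\qquad \chi_i\in \rH^1(S,\bZ/2),
\]
and we define
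\[
\tau:=\chi_1v_1+\chi_2v_2+\chi_3v_3\in \rH^1(S,V).
\]

\subsection{The class $b$}
For any $\zeta\in \rH^1(S,V)$ put $\zeta_i=\langle\zeta,v_i\rangle\in \rH^1(S,\bZ/2)$. Then
\begin{equation}\label{eq:sum}
\zeta_1+\zeta_2+\zeta_3=0,\qquad \tau\cup\zeta=\chi_1\cup\zeta_1+\chi_2\cup\zeta_2+\chi_3\cup\zeta_3,
\end{equation}
where $\tau\cup\zeta$ is formed with the Weil pairing.

\begin{definition}
Let $(C,\lambda)$ be a polarized curve of even degree over $S$ whose Jacobian has constant $2^k$-torsion, and let $\zeta$ be the torsor of square roots of $\lambda$. We set $b(C,\lambda):=\tau\cup\zeta\in \rH^2(S,\bZ/2)$.
\end{definition}

For fixed $k$ this class commutes with base change. When a balanced level structure is given, we always take $k$ to be its exponent.

We call a class $\zeta\in \rH^1(S,V)$ \emph{liftable} if it lies in the image of the map induced by $2^k\colon E[2^{k+1}]\to V$. If $2^{k+1}$ divides the degree of $\lambda$, then the torsor $\zeta$ of $(C,\lambda)$ is liftable, since it is a push-forward of $\xi$.

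\begin{lemma}\label{lem:three}
Let $S=\Spec K$ for a field $K$. If $\zeta\in \rH^1(K,V)$ is liftable, then
\[
\tau\cup\zeta=\chi_1\cup\zeta_1=\chi_2\cup\zeta_2=\chi_3\cup\zeta_3.
\]
\end{lemma}

\begin{proof}
View $\zeta$ as a homomorphism $\Gal_K\to V$, and choose a cocycle $\tilde\zeta$ with values in $E[2^{k+1}]$ such that $2^k\tilde\zeta=\zeta$. The cocycle $2\tilde\zeta$ takes values in the constant module $E[2^k]$, so it is a homomorphism. As $K$ contains all roots of unity, Kummer theory provides a continuous \emph{homomorphism} $\rho$ from $\Gal_K$ to the abelian group $E[2^{k+1}](\bar K)$ with $2\rho=2\tilde\zeta$. The cochain $h=\tilde\zeta-\rho$ takes values in $V$, and by (\ref{eq:A}) we have
\[
h(gg')-h(g)-h(g')=g\tilde\zeta(g')-\tilde\zeta(g')=A(g)\zeta(g')=\sum_i\chi_i(g)\zeta_i(g')\,v_i.
\]
Thus $\sum_i(\chi_i\cup\zeta_i)\otimes v_i=0$ in $\rH^2(K,\bZ/2)\otimes V$. The only linear relation between the $v_i$ is $v_1+v_2+v_3=0$, so the three classes $\chi_i\cup\zeta_i$ coincide. By (\ref{eq:sum}) they are equal to $\tau\cup\zeta$.
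\end{proof}

\subsection{Vanishing of the residues}

\begin{proposition}\label{prop:unramified}
Let $F$ be the function field of a complex curve, and let $E$ be an elliptic curve over $F$ with $E[2^k]$ constant. Let $K$ be a finitely generated extension of $F$, and let $\zeta\in \rH^1(K,V)$ be liftable. Then $\tau\cup\zeta\in\Br_\nr K$.
\end{proposition}

\begin{proof}
Let $w$ be a discrete valuation on $K$ that is trivial on $\bC$, and let $K_w$ be the completion. Note that the $\chi_i$ are classes of elements of $F^\times$.

Suppose that $w$ is trivial on $F$. Then the $\chi_i$ are classes of units. The residues of $\zeta_1,\zeta_2,\zeta_3$ are three elements of $\bZ/2$ with sum zero, so at least one $\zeta_i$ is also the class of a unit. For this $i$ the residue of $\chi_i\cup\zeta_i$ vanishes, and Lemma \ref{lem:three} applies.

If $w$ is not trivial on $F$, then $K_w$ contains a completion $\bC((q))$ of $F$, and $\rH^1(\bC((q)),\bZ/2)$ has two elements. So over $K_w$ either some $\chi_i$ vanishes, or $\chi_1=\chi_2=\chi_3$. In the first case $\tau\cup\zeta$ vanishes over $K_w$ by Lemma \ref{lem:three}, and in the second case by (\ref{eq:sum}).
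\end{proof}

\subsection{Non-vanishing on the modular surface}\label{subsec:nonzero}
Let $(M,N)$ be balanced of exponent $k$. Let $F$ be the function field of the curve $\cY$, and let $E$ be the universal elliptic curve over $F$. Denote by $F(E)$ its function field, and by $x\in E(F(E))$ its generic point.

\begin{proposition}\label{prop:nonzero}
For every even $n$ the class $b(E,\lambda_x)$ is non-zero in $\Br F(E)$.
\end{proposition}

\begin{proof}
By Example \ref{ex:tautological} this class is $\tau\cup\kappa(x)$. It is the restriction of $\tau\cup\kappa\in \rH^2(E,\bZ/2)$, where $\kappa$ is the class of the $V$-torsor $2\colon E\to E$. Since $\Br E$ injects into $\Br F(E)$, it is enough to show that $\tau\cup\kappa$ is non-zero in $\Br E$.

The Hochschild--Serre spectral sequence for $E$ over $F$ is multiplicative, and pairing with $\kappa$ gives the usual isomorphism $V\to \rH^1(E_{\bar F},\bZ/2)$. So the image of $\tau\cup\kappa$ under
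\[
\Br E\longrightarrow \rH^1(F,\Pic E_{\bar F})=\rH^1(F,E)
\]
is the image of $\tau$ under $\rH^1(F,V)\to \rH^1(F,E)$. We must therefore show that $\tau$ is not the Kummer class of a point of $E(F)$.

Lift $\nu_i$ to a nilpotent integer matrix $\tilde\nu_i$. Then $1+N\tilde\nu_i$ lies in the monodromy group $\Gamma$. As $N/2^k$ is odd, it follows that there are elements $g_i\in\Gal_F$ with
\[
A(g_i)=\nu_i,\qquad \tau(g_i)=v_i \qquad (i=1,2,3).
\]
In particular $E(F)$ has no point of order $2^{k+1}$. By Shioda \cite[Thm.~5.1]{Shioda}, an elliptic modular surface has only finitely many sections, so $E(F)$ is finite. Every class in $E(F)/2E(F)$ is thus represented by a point $2y$ with $y\in E[2^{k+1}](\bar F)$. Put $v=2^ky\in V$. By (\ref{eq:A}) the Kummer class of $2y$ is the homomorphism $g\mapsto A(g)v$. There is an $i$ with $\langle v,v_i\rangle=0$, and this homomorphism vanishes on $g_i$, whereas $\tau$ does not.
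\end{proof}

\begin{corollary}\label{cor:criterion}
Let $(M,N)$ be balanced. Let $(C,\lambda)$ be a polarized curve of even degree with level $(M,N)$ structure over a finitely generated field $K$. Assume that
\begin{enumerate}
\item its torsor $\zeta$ is liftable;
\item $K$ embeds in a purely transcendental extension of $F(E)$, over which $(C,\lambda)$ becomes isomorphic to $(E,\lambda_x)$, compatibly with level structures.
\end{enumerate}
Then $b(C,\lambda)$ is a non-zero element of $\Br_\nr K$.
\end{corollary}

\begin{proof}
By (2) the classifying map $\Spec K\to\cY$ is dominant, so $K$ contains $F$ and the Jacobian of $C$ is $E_K$. The class is unramified by Proposition \ref{prop:unramified}. It is non-zero by Proposition \ref{prop:nonzero}, because a purely transcendental extension induces an injection on Brauer groups.
\end{proof}

\section{Irrational moduli spaces}\label{sec:irrational}

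\subsection{Unordered points}

\begin{proposition}\label{prop:lower}
Let $(M,N)$ be balanced of exponent $k$, and assume that $2^{k+1}\mid n$. Then $b$ defines a non-zero element of $\Br_\nr X_n(M,N)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic} the function field $K$ of $X_n(M,N)$ carries a universal pair $(C,D)$. Let $\lambda$ be the class of $D$. We check the two conditions of Corollary \ref{cor:criterion}. The first holds because $2^{k+1}\mid n$. The linear systems $|\lambda_y|$ for $y\in E$ form a Zariski locally trivial $\bP^{n-1}$-bundle over $E$. It dominates $X_n(M,N)$, since its fiber over $y=0$ already does. Its function field is the extension required in the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The pairs $(4,4)$ and $(2,6)$ are balanced, of exponent $2$ and $1$ respectively, and their modular curves are rational. Now combine Lemma \ref{lem:basic}, Proposition \ref{prop:lower} and fact (2) of \S\ref{subsec:unramified}.
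\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
A general map $C\to\bP^r$ of degree $n$ amounts to the inverse image $D$ of the hyperplane at infinity, together with $r$ general functions in $\rH^0(C,\cO(D))$. The space in (1) is therefore birational to $X_n(M,N)\times\bA^{rn}$.

Suppose that a family as in (2) exists over an open $U\subset\bA^m$. Some $F(E)$-point of $U$ gives $(E,\lambda_x)$, so $U$ dominates $\cY$. By Proposition \ref{prop:unramified} the class $b$ of the family lies in $\Br_\nr U=0$. Hence it vanishes in $\Br U$, and so at every point of $U$. This contradicts Proposition \ref{prop:nonzero}.
\end{proof}

\subsection{Plane curves}
In Theorem \ref{thm:plane} the degree $n$ need not be divisible by $8$. It is the tangency conditions that make $\zeta$ liftable.

\begin{lemma}\label{lem:lift}
Let $C$ be a genus one curve over a field $K$, with Jacobian $E$. Let $D_1,D_2,D_3$ be divisors on $C$ of the same even degree $n>0$, such that the classes of $D_1-D_3$ and $D_2-D_3$ form a basis of $E[4]$. Then the torsor $\zeta$ of $(C,[D_3])$ is liftable for $k=2$.
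\end{lemma}

\begin{proof}
For $i=1,2$ the divisor $4(D_i-D_3)$ is principal over $\bar K$, so by Hilbert 90 it is the divisor of a function $f_i\in K(C)$. Adjoining fourth roots of $f_1$ and $f_2$ gives an \'etale cover $C'\to C$ with group $(\bZ/4)^2$. It is geometrically connected, because the two classes form a basis. So $C'$ has genus one, and the induced isogeny $E'\to E$ of Jacobians has kernel $E'[4]$. We may thus identify $E'$ with $E$ in such a way that this isogeny is multiplication by $4$.

The inverse image $\xi'\subset C'$ of the $E[n]$-torsor $\xi\subset C$ is then an $E[4n]$-torsor, whose push-forward along $4\colon E[4n]\to E[n]$ is $\xi$. The push-forward of $\xi'$ along $n/2\colon E[4n]\to E[8]$ is a lift of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $E$ over $F$ be the universal elliptic curve of level $(4,4)$, and let $P,Q\in\Pic^0E$ be its level structure. Consider the $F$-variety
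\[
W=\big|n[0]+P\big|\times\big|n[0]+Q\big|\times\big|n[0]\big|\cong(\bP^{n-1})^3.
\]
The group $E[n]$ acts faithfully on $W$ by translation. Let $K$ be the function field of the quotient. It has transcendence degree $3n-2$ over $\bC$, and it is unirational because $F$ is rational. By descent we obtain over $K$ a genus one curve $C$ with reduced and pairwise disjoint divisors $D_1,D_2,D_3$ as in Lemma \ref{lem:lift}.

An isomorphism between two of the tuples $(E,D_1,D_2,D_3)$ parametrized by $W$ respects the level structures $(D_1-D_3,D_2-D_3)$. So the two tuples lie over the same point of $\cY$, and the isomorphism is a translation. As it preserves the class $n[0]$, it lies in $E[n]$. Hence $K$ is the function field of the moduli space of such tuples, and a general tuple has no non-trivial automorphisms.

We apply Corollary \ref{cor:criterion} to $(C,[D_3])$. The first condition is Lemma \ref{lem:lift}. For the second, use the bundle over $E$ whose fiber over $y$ is $|\lambda_y+P|\times|\lambda_y+Q|\times|\lambda_y|$. Its fiber over $0$ is $W$, so it dominates the moduli space of tuples. We conclude that $\Br_\nr K\neq 0$.

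It remains to identify $K(t_1,t_2)$ with the function field of a component of $V_n$. With $f_1,f_2$ as in the proof of Lemma \ref{lem:lift}, define
\[
\phi=(t_1f_1:t_2f_2:1)\colon C\longrightarrow\bP^2.
\]
Then $\phi^\ast L_i=4D_i$. We claim that $\phi$ is birational onto its image. As $\phi^{-1}(L_1)$ is supported on $D_1$, it suffices to show that $f_2$ is unramified at the points of $D_1$ and separates them. Fix general $D_2$ and $D_3$, and hence $f_2$ up to a scalar, and let $D_1$ vary in its linear system, which has no base points. A general $D_1$ avoids the critical points of $f_2$. If $n>2$, then any two of its points form a general pair in $C\times C$, and so are separated by $f_2$. If $n=2$, then $D_1$ is a general orbit of the involution $\sigma$ defined by the pencil $|D_1|$. The divisor $D_3$ is not in this pencil and avoids the fixed points of $\sigma$. So $\sigma(D_3)\neq D_3$ and $f_2\circ\sigma\neq f_2$. This proves the claim.

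The plane curve $\phi(C)$ thus lies in $V_n$. It determines its normalization, the divisors $D_i$, and the scalars $t_1,t_2$. So $K(t_1,t_2)$ is the function field of an irreducible subvariety of $V_n$ of dimension $3n$. On the other hand, every curve in the locus defining $V_n$ is obtained from an elliptic curve with two points killed by $4$, three divisors in the corresponding linear systems, and two scalars. Therefore $\dim V_n\leq 1+3(n-1)+2=3n$, and our subvariety is a component.
\end{proof}

\section{The unramified Brauer group}\label{sec:brauer}

In this section $(M,N)$ and $n\geq 3$ are arbitrary. Following \cite{DZ1}, we write $\rH^1_\loc(\Gamma,\Lambda)$ for the group of classes of those cocycles $a\colon\Gamma\to\Lambda$ that satisfy
\[
a(g)\in(g-1)\Lambda\quad\text{for all $g\in\Gamma$.}
\]
The stack $\cP$ carries the universal $E[n]$-torsor $\xi$. So every $a\in \rH^1(\Gamma,\Lambda)$ gives, by the Weil pairing, a class $a\cup\xi\in \rH^2(\cP,\bQ/\bZ)$, and hence Brauer classes on $\cP$ and on $\cX$.

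\subsection{Reduction to group cohomology}

\begin{proposition}\label{prop:upper}
Every element of $\Br_\nr X_n(M,N)$ is of the form $a\cup\xi$ with $a\in \rH^1_\loc(\Gamma,\Lambda)$.
\end{proposition}

\begin{proof}
Let $\beta$ be an element of $\Br_\nr X_n(M,N)=\Br_\nr\cX$. By a theorem of Gabber \cite[Ch.~II, Thm.~2]{Gabber}, the Brauer group of a Severi--Brauer scheme is the quotient of that of the base by the class of the scheme. We apply this to $\cX\to\cP$, through the varieties of \S\ref{subsec:unramified}, and find $\Br\cX=(\Br\cP)/\bZ\theta$, where $\theta$ is the class of $\cX\to\cP$. The group $\Br\cP$ is torsion, so it is a quotient of
\[
\rH^2(\cP,\bQ/\bZ)=\rH^2(\Lambda\rtimes\Gamma,\bQ/\bZ).
\]

The restriction of $\theta$ to the fiber $\mathrm{B}\Lambda$ of $\cP\to\cY$ is the class of the projective representation of $E[n]$ on $|n[0]|$. The commutator pairing of this representation is the Weil pairing \cite[\S 23]{Mumford}, so its class generates $\rH^2(\Lambda,\bQ/\bZ)\cong\bZ/n$. We can therefore represent $\beta$ by a class in $\rH^2(\Lambda\rtimes\Gamma,\bQ/\bZ)$ that vanishes on $\Lambda$. By the Hochschild--Serre spectral sequence, such a class has the form
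\[
a\cup\xi+\gamma,\qquad a\in \rH^1(\Gamma,\Lambda),\quad\gamma\in \rH^2(\Gamma,\bQ/\bZ).
\]

The section $\cY\to\cX$ given by $E\mapsto(E,n[0])$ trivializes $\xi$. Pulling back $\beta$ along it, we see that the image of $\gamma$ in $\Br\cY$ is unramified. But $\Br_\nr\cY=0$, because the total space of the Hodge bundle over $\cY$ has trivial generic stabilizer and is birational to a ruled surface. Hence $\beta=a\cup\xi$.

It remains to show that $a$ lies in $\rH^1_\loc(\Gamma,\Lambda)$. Let $y\in\Lambda$ have order $m$ and stabilizer $\Gamma_y\subset\Gamma$. Over the cover $\cY_y\to\cY$ corresponding to $\Gamma_y$, the element $y$ defines a torsion section of the universal elliptic curve. Let $\cZ\subset\cX\times_\cY\cY_y$ be the smooth closed substack of pairs $(C,D)$ for which $D$ is invariant under translation by $y$.

The fiber of $\cZ\to\cY_y$ over $E$ is the quotient by $E[n]$ of the fixed locus of $y$ in $|n[0]|$. This fixed locus is the union of the projectivized eigenspaces of a lift $\tilde y$ of $y$ to $\rH^0(E,\cO(n[0]))$. The operator $\tilde y^m$ is a scalar, and conjugation by the elements of $E[n]$ multiplies $\tilde y$ by all $m$-th roots of unity. So $E[n]$ permutes the eigenspaces transitively. Thus $\cZ\to\cY_y$ has connected fibers, and $\pi_1(\cZ)\to\Gamma_y$ is surjective.

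Translation by $y$ is an automorphism of every object of $\cZ$. Twisting by the $\bZ/m$-torsor of $m$-th roots of the coordinate $s$ on $\bG_m$ therefore defines a map $\cZ\times\bG_m\to\cX$. If $(s)_m$ denotes the class of this torsor, then $\xi$ pulls back to $\xi+(s)_m\,y$, and $\beta$ pulls back to
\[
a\cup\xi+\langle a,y\rangle\cup(s)_m.
\]
The residue of this class along $s=0$ is $\pm\langle a,y\rangle\in \rH^1(\cZ,\bQ/\bZ)$. Since $\beta$ is unramified, the residue is zero. So the character $\langle a,y\rangle$ of $\Gamma_y$ is trivial.

Now fix $g\in\Gamma$. We have shown that $a(g)$ is orthogonal to every $y\in\Lambda$ fixed by $g$. The pairing is perfect and $g$-invariant, so the orthogonal complement of $\Lambda^g$ is $(g-1)\Lambda$.
\end{proof}

\subsection{Locally trivial cocycles}

\begin{proposition}\label{prop:local}
The group $\rH^1_\loc(\Gamma,\Lambda)$ has order at most $2$. It is zero unless $M$ and $N$ have the same $2$-adic valuation $k\geq 1$ and $2^{k+1}\mid n$.
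\end{proposition}

\begin{proof}
We treat each $p$-primary part of $\Lambda$ separately, and so may assume that $n$ is a power of a prime $p$. Let $a$ be a cocycle with $a(g)\in(g-1)\Lambda$ for all $g$. It vanishes on the kernel of the action on $\Lambda$. So it extends to a continuous cocycle, with the same property, on the closure $G$ of $\Gamma$ in $\SL_2\bZ_p$. By strong approximation $G$ is defined by the congruences (\ref{eq:Gamma}). From now on we replace $M$ and $N$ by their $p$-parts.

Put
\[
u=\begin{pmatrix}1&M\\0&1\end{pmatrix},\qquad l=\begin{pmatrix}1&0\\N&1\end{pmatrix}.
\]
After subtracting a coboundary we have $a(u)=0$. Write $a(l)=(l-1)y$. The right-hand side depends only on the first coordinate of $y$, so we may take $y=(y_1,0)$, which is fixed by $u$. Subtracting the coboundary of $y$, we get $a(u)=a(l)=0$. Hence $a$ vanishes on the closed subgroup $G'$ generated by $u$ and $l$. If $N=1$ then $G'=G=\SL_2\bZ_p$, and $a=0$.

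Assume that $N>1$. The map
\[
\epsilon\colon G\longrightarrow\bZ/M,\qquad g\longmapsto(g_{11}-1)/N
\]
is a surjective homomorphism which kills $u$ and $l$. We claim that its kernel is $G'$. Indeed, every $g\in G$ factors as $l^{s}\,\mathrm{diag}(g_{11},g_{11}^{-1})\,u^{t}$ with $s,t\in\bZ_p$. Applying this to $u^rl$, whose upper left entry is $1+rMN$, shows that $G'$ contains all diagonal matrices of $G$ with $g_{11}\equiv 1\bmod MN$. The claim follows.

A vector $(z_1,z_2)$ fixed by $u$ and $l$ satisfies $Nz_1=Mz_2=0$, and so is fixed by $G$. Therefore $a$ is a homomorphism $G/G'\to\Lambda^G$. In other words $a(g)=\epsilon(g)z$ for some $z\in\Lambda$ with $Mz=0$.

We now impose the local condition at the two elements
\[
g_\pm=\begin{pmatrix}1\pm N&-N\\N&1\mp N\end{pmatrix}\in G.
\]
We have $\epsilon(g_\pm)=\pm1$, and $(g_\pm-1)\Lambda$ consists of the vectors $(\pm w,w)$ with $w\in N\cdot(\frac1n\bZ/\bZ)$. It follows that $z=(w,w)$ for such a $w$, and that $2w=0$. So either $a=0$, or else
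\[
p=2,\qquad z=(\tfrac12,\tfrac12),\qquad M>1,\qquad 2N\mid n.
\]
In the latter case, suppose that $M\neq N$. Then
\[
h=\begin{pmatrix}1+N&-N/2\\2N&1-N\end{pmatrix}
\]
lies in $G$, and $a(h)=z$. But all vectors in $(h-1)\Lambda$ have the form $(w,2w)$, and $z$ does not. Hence $M=N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:brauer}}
Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:local} prove the theorem, except when $(M,N)=(2,2)$ and $4\mid n$. In that case the classes $\tau$ and $b$ are still defined, with $k=1$. We show that $b$ is the only candidate for a non-zero unramified class, and that it is ramified.

Let $a$ be the image of $\tau$ under the inclusion $V\subset\Lambda$. The compatibility of the Weil pairings on $E[2]$ and $E[n]$ gives $a\cup\xi=b$. For $g\in\Gamma$ the endomorphism $A(g)$ is zero, or one of the $\nu_i$, or invertible. In each case $\tau(g)$ lies in its image, which is $(g-1)E[4]$ by (\ref{eq:A}). So $a\in \rH^1_\loc(\Gamma,\Lambda)$.

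Let $K_0$ be the function field of the moduli space of pairs $(E,x)$, with $E$ an elliptic curve of level $(2,2)$ and $x\in E$. A general such pair has no non-trivial automorphisms. The field $K_0$ is rational: it is generated by the Legendre parameter of $E$ and the image of $x$ in $E/{\pm1}=\bP^1$. It is contained in the field $F(E)$ of \S\ref{subsec:nonzero} for the level $(2,6)$, so $b(E,\lambda_x)\neq 0$ in $\Br K_0$ by Proposition \ref{prop:nonzero}.

The function field of the projective space $|\lambda_x|$ over $K_0$ is thus a rational field, containing the function field of $X_n(2,2)$, over which $b$ is non-zero. So $b$ is non-zero and is not unramified. In particular $a\neq0$, so $a$ generates $\rH^1_\loc(\Gamma,\Lambda)$ by Proposition \ref{prop:local}. Proposition \ref{prop:upper} now gives $\Br_\nr X_n(2,2)=0$. \qed

\section{The class of degree three over a field}\label{sec:c}

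Let $C$ be a genus one curve over a field $K$, with Jacobian $E$. We recall the definition of $c(C/K)$ from \cite[\S 6]{Taelman}. A functorial construction on free $\bZ/4$-modules of rank two, applied to $E[4]$, produces an $E[2]$-torsor $t$. The class $c(C/K)$ is the image of $t$ under the differential
\[
d_2\colon \rH^1(K,\rH^1(C_{\bar K},\bZ/2))\longrightarrow \rH^3(K,\bZ/2)
\]
of the Hochschild--Serre spectral sequence, where $\rH^1(C_{\bar K},\bZ/2)=E[2]$.

\begin{proposition}\label{prop:formula}
Let $E$ be the elliptic curve $Y^2=(X-e_1)(X-e_2)(X-e_3)$ with $e_i\in K$, and put $v_i=(e_i,0)$. Let $C$ be the $E$-torsor induced by a class $\zeta\in \rH^1(K,E[2])$. Then
\[
c(C/K)=\chi_1\cup\chi_2\cup\zeta_3+\chi_2\cup\chi_3\cup\zeta_1+\chi_3\cup\chi_1\cup\zeta_2,
\]
where $\chi_1=(e_2-e_3)$, $\chi_2=(e_1-e_3)$ and $\chi_3=(e_1-e_2)$.
\end{proposition}

\begin{proof}
Let the $\chi_i$ and $\tau$ be as in \S\ref{subsec:characters}, with $k=1$. For $\{i,j,l\}=\{1,2,3\}$, equation (\ref{eq:A}) gives
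\[
\kappa(v_i)=\chi_jv_j+\chi_lv_l.
\]
The formulas of $2$-descent \cite[X.1.4]{Silverman} say that $\langle\kappa(v_i),v_j\rangle=(e_i-e_j)$. So $\chi_l=(e_i-e_j)$, as in the statement.

Next we check that $t=\tau$. The torsor $t$ comes from a class in $\rH^1(\GL_2(\bZ/4),V)$, whose restriction to the subgroup of matrices congruent to $1$ modulo $2$ is an equivariant homomorphism to $V$. By \cite[\S 6.1]{Taelman} the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on the torsor as a $4$-cycle. Its square, which is $1+2\nu_i$ for some $i$, therefore has non-zero image in $V$. This image is fixed by the stabilizer of $v_i$, so it equals $v_i$. By equivariance the same holds for all $i$, and hence $t=\tau$.

The differential $d_2$ is linear over $\rH^\bullet(K,\bZ/2)$, so $c(C/K)=\sum_i\chi_i\cup d_2(v_i)$. Here $d_2(v_i)\in\Br K$ is the obstruction to representing $v_i\in\Pic^0_{C/K}(K)$ by a line bundle on $C$. By a theorem of Lichtenbaum (\cite{Lichtenbaum}, see also \cite{CK}) this obstruction is the Tate pairing of $v_i$ with $C$, that is,
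\[
d_2(v_i)=\kappa(v_i)\cup\zeta=\chi_j\cup\zeta_j+\chi_l\cup\zeta_l.
\]
We obtain $c(C/K)=\sum_{i<j}\chi_i\cup\chi_j\cup(\zeta_i+\zeta_j)$, and conclude by (\ref{eq:sum}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
Take $K=\bC(e_1,e_2,s)$, $e_3=0$ and $\zeta=(s)\,v_3$. Then $\zeta_1=\zeta_2=(s)$ and $\zeta_3=0$, so Proposition \ref{prop:formula} gives
\[
c(C/K)=(e_1e_2)\cup(e_1-e_2)\cup(s).
\]
Taking the residue at $s=0$ and then at $e_1=0$ leaves the class $(e_2)$, which is non-zero in $\rH^1(\bC(e_2),\bZ/2)$.
\end{proof}

\end{document}
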